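\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\srl{\mathcal{R}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Class sizes and commuting graphs do not determine supersolvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heckenberger, Shareshian and Welker proved that the subrack lattice of a finite group detects supersolvability, and left open whether the multiset of conjugacy class sizes already does so. We study this question through the commuting graph, an invariant that lies between the two. We show that
\begin{itemize}
\item a supersolvable and a non-supersolvable group can have the same class sizes, and even the same commuting graph, element orders and character degrees,
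\item the commuting graph does determine the existence of normal Hall subgroups and of Sylow towers,
\item a group with the commuting graph of a supersolvable group is metanilpotent, and is supersolvable exactly when its derived subgroup is nilpotent.
\end{itemize}
The second result also answers a question of Kayacan: the subrack lattice determines $p$-nilpotence. The problem of recognizing solvability from class sizes is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite. A group $G$ is a rack under $x\triangleright y=xyx^{-1}$, and its subracks are the subsets closed under this operation. They form a lattice $\srl(G)$. Heckenberger, Shareshian and Welker \cite{HSW} proved that $\srl(G)$ determines whether $G$ is abelian, nilpotent, supersolvable, solvable or simple. Kayacan added the nilpotence class \cite{K1} and the derived length \cite{K2} to this list. In \cite{K1} he asked about $p$-nilpotence, and showed that it is determined under an extra hypothesis.

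The lattice $\srl(G)$ encodes the multiset of conjugacy class sizes of $G$. By a theorem of Cossey, Hawkes and Mann \cite{CHM}, this multiset is enough to recognize nilpotence. It is pointed out in \cite[\S3.3]{HSW} that the corresponding questions for supersolvability and solvability are open. Both are also raised in the survey of Camina and Camina \cite[\S3.2]{CC}, and the second is restated in \cite{Va}. Negative answers are known for related invariants. Navarro \cite{Na} showed that the \emph{set} of class sizes does not determine solvability, and Piwek \cite{Pi} did the same for the multiset of element orders. Hawkes \cite{Ha} showed that the multiset of character degrees does not determine supersolvability.

The \emph{commuting graph} $\Gamma(G)$ has vertex set $G$, two distinct elements being adjacent when they commute. It can be read off from the bottom of $\srl(G)$, and it determines the class sizes (Lemma~\ref{between}). Our main result answers the question on supersolvability in the negative, even for this much finer invariant.

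\begin{Theorem}\label{main}
For every prime $\ell$ there are a supersolvable group $G$ and a group $H$ with a chief factor of rank $\ell$ such that
\begin{enumerate}
\item there is an isomorphism $\Gamma(G)\to\Gamma(H)$ that preserves the orders of elements,
\item $G$ and $H$ have the same multiset of conjugacy class sizes, and
\item $G$ and $H$ have the same multiset of irreducible character degrees.
\end{enumerate}
In particular, $H$ is not supersolvable. For $\ell=2$ one can take $|G|=|H|=2^5\cdot17^2$.
\end{Theorem}

We then determine how much of supersolvability the commuting graph does retain. A group has a \emph{Sylow tower of type} $(p_1,\dots,p_k)$, where the $p_i$ are the prime divisors of its order, if it has a normal Hall $\{p_1,\dots,p_i\}$-subgroup for every $i$. The Fitting series is given by $F_0(G)=1$ and $F_{j+1}(G)/F_j(G)=F(G/F_j(G))$.

\begin{Theorem}\label{hall}
Assume that $\Gamma(G)\cong\Gamma(H)$, and let $\pi$ be a set of primes.
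\begin{enumerate}
\item $G$ and $H$ have the same number of $\pi$-elements.
\item If $G$ has a normal Hall $\pi$-subgroup, then so does $H$.
\item If $G$ has a Sylow tower, then $H$ has a Sylow tower of the same type, and $|F_j(G)|=|F_j(H)|$ for all $j$.
\end{enumerate}
\end{Theorem}

Taking for $\pi$ the set of all primes other than $p$, we obtain the answer to Kayacan's question.

\begin{Corollary}\label{pnil}
If $\srl(G)\cong\srl(H)$ and $G$ is $p$-nilpotent, then $H$ is $p$-nilpotent.
\end{Corollary}

Our last result shows that the failure in Theorem~\ref{main} has only one possible cause, namely a non-abelian quotient $H/F(H)$.

\begin{Theorem}\label{super}
Assume that $G$ is supersolvable and $\Gamma(G)\cong\Gamma(H)$.
\begin{enumerate}
\item $H$ has a Sylow tower and $H/F(H)$ is nilpotent.
\item For each prime $p$ and each $p'$-element $x\in H$, the power $x^{p-1}$ centralizes $O_p(H)$.
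\item $H$ is supersolvable if and only if $H'$ is nilpotent. This holds whenever the Sylow subgroups of $G$ are abelian.
\end{enumerate}
\end{Theorem}

These results settle one of the two questions left open in \cite{HSW}. We have not been able to settle the other one, on solvability. Theorem~\ref{hall} gives only a partial result in that direction, and it assumes the commuting graph and not just the class sizes.

Section~\ref{sec2} contains basic facts on commuting graphs and a first example. Theorem~\ref{main} is proved in Section~\ref{sec3}. Theorems~\ref{hall} and~\ref{super} are proved in Section~\ref{sec4}, and Section~\ref{sec5} lists open questions.

\section{Commuting graphs and subracks}\label{sec2}

An isomorphism $\Gamma(G)\to\Gamma(H)$ is the same as a bijection $\varphi:G\to H$ with
\[
\varphi(C_G(x))=C_H(\varphi(x))\qquad\text{for all }x\in G.
\]
It then carries $C_G(X)$ onto $C_H(\varphi(X))$ for every subset $X$ of $G$.

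\begin{Lemma}\label{between}
If $\srl(G)\cong\srl(H)$, then $\Gamma(G)\cong\Gamma(H)$. If $\Gamma(G)\cong\Gamma(H)$, then $G$ and $H$ have the same multiset of class sizes.
\end{Lemma}

\begin{proof}
The atoms of $\srl(G)$ are the singletons. Distinct elements $x,y$ commute if and only if $\{x,y\}$ is a subrack, that is, if and only if the join of $\{x\}$ and $\{y\}$ lies above exactly two atoms. This proves the first claim. The degree of $x$ in $\Gamma(G)$ is $|C_G(x)|-1$. So $\Gamma(G)$ determines, for each $d$, the number of elements with $|x^G|=d$. This number is $d$ times the number of classes of size $d$.
\end{proof}

The graph records which commutators are trivial, but not where the others lie. The following elementary example, for which we claim no originality, exploits this by moving all commutators into a new central subgroup. The same device is one ingredient of Theorem~\ref{main}.

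\begin{Example}\label{flat}
Let $q$ be a prime and let $J$ be the algebra of strictly upper triangular $n\times n$ matrices over $\FF_q$. Make $\widehat J=J\oplus J^2$ into an algebra by setting $(x,s)(y,t)=(0,xy)$. All products of three elements vanish, so the group $1+\widehat J$ has class at most two. Its elements $1+(x,s)$ and $1+(y,t)$ commute if and only if $xy=yx$. Hence $1+\widehat J$ has the same commuting graph as the direct product of the unitriangular group $1+J$ and the additive group $J^2$. This product has class $n-1$ and derived length $\lceil\log_2 n\rceil$. So, unlike $\srl(G)$, the graph $\Gamma(G)$ bounds neither the class nor the derived length.
\end{Example}

Call $x,y\in G$ \emph{twins} if $C_G(x)=C_G(y)$, and write $T(x)$ for the class of $x$ under this equivalence relation. A permutation of $G$ that preserves every twin class is an automorphism of $\Gamma(G)$. Write $\pi(x)$ for the set of primes dividing the order of $x$.

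It is known that the orders of the maximal cliques of $\Gamma(G)$ determine the prime graph of $G$ (see \cite{Cam}). The next lemma refines this observation.

\begin{Lemma}\label{tidy}
If $\Gamma(G)\cong\Gamma(H)$, then there is an isomorphism $\varphi:\Gamma(G)\to\Gamma(H)$ with $\pi(\varphi(x))=\pi(x)$ for all $x\in G$.
\end{Lemma}

\begin{proof}
Let $\psi:\Gamma(G)\to\Gamma(H)$ be any isomorphism. For $x\in G$ put
\[
D(x)=C_G(C_G(x))=\{y\in G: C_G(y)\supseteq C_G(x)\},
\]
and use the same notation in $H$. Then $\psi(T(x))=T(\psi(x))$ and $\psi(D(x))=D(\psi(x))$. The set $D(x)$ is the center of $C_G(x)$. It is therefore an abelian group, and it contains exactly $|D(x)|_\pi$ elements that are $\pi$-elements. Moreover, $D(x)$ is the disjoint union of $T(x)$ and of twin classes $T(y)$ with $D(y)$ properly contained in $D(x)$.

By induction on $|D(x)|$, it follows that $T(x)$ and $T(\psi(x))$ contain the same number of $\pi$-elements, for every $\pi$. By inclusion--exclusion over subsets of $\pi$, they also contain the same number of elements $y$ with $\pi(y)=\pi$. We obtain $\varphi$ by composing $\psi$ with a suitable permutation of each twin class of $H$.
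\end{proof}

An isomorphism as in Lemma~\ref{tidy} will be called \emph{tidy}.

\section{Supersolvability is not determined}\label{sec3}

Both groups in Theorem~\ref{main} will be extensions of the same vector space $V$ by an $\ell$-group. In $H$ the commutators of the $\ell$-group act on $V$ as scalars, which forces $V$ to be irreducible. In $G$ they are moved into a central subgroup that acts trivially on $V$.

The construction is suggested by the classical fact that a modular $\ell$-group other than a Hamiltonian group has the subgroup lattice of an abelian group (see \cite{Sch}). Changing eigenvalues while keeping fixed points is an old way of comparing subgroup lattices, going back to Rottl\"ander (see \cite{Sch}). Kayacan \cite{K2} uses a similar change to compare subrack lattices.

\subsection{The groups}

Put $m=\ell^2$ if $\ell$ is odd, and $m=8$ if $\ell=2$. Choose a prime $p\equiv1\pmod m$ and an element $\zeta\in\FF_p^\times$ of order $m$. Then $\omega=\zeta^{m/\ell}$ has order $\ell$. Let $V$ be the $\FF_p$-space with basis $\{e_i:i\in\ZZ/\ell\}$, and define $a,b\in\mathrm{GL}(V)$ by
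\[
ae_i=\zeta\omega^ie_i,\qquad be_i=e_{i+1}.
\]
Identifying scalars with scalar matrices, we have
\[
a^\ell=\zeta^\ell,\qquad a^{m/\ell}=\omega,\qquad b^\ell=1,\qquad ab=\omega ba .
\]
Thus $\la a\ra$ is a normal subgroup of order $m$ and index $\ell$ in $\la a,b\ra$. Let
\[
K=\la a,b\ra\times\la c\ra,
\]
where $c$ has order $\ell$ and acts trivially on $V$.

Next, let $E$ be the set $\ZZ/m\times\ZZ/\ell\times\ZZ/\ell$ with the multiplication
\[
(i,j,k)(i',j',k')=(i+i',\,j+j',\,k+k'-ji').
\]
This is a group, since $\ell$ divides $m$. With $\alpha=(1,0,0)$, $\beta=(0,1,0)$ and $\gamma=(0,0,1)$ we have $(i,j,k)=\alpha^i\beta^j\gamma^k$. The element $\gamma$ is central and $\alpha\beta=\gamma\beta\alpha$. Let $\alpha^i\beta^j\gamma^k$ act on $V$ as $\zeta^ib^j$. We set
\[
G=V\rtimes E,\qquad H=V\rtimes K.
\]
Both groups have order $p^\ell m\ell^2$.

\begin{Lemma}\label{structure}
The group $G$ is supersolvable, and $V$ is a minimal normal subgroup of $H$.
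\end{Lemma}

\begin{proof}
The group $E$ acts on $V$ through the abelian group $\la\zeta,b\ra$, whose exponent divides $p-1$. So $V$ is a direct sum of one-dimensional $E$-submodules. As $G/V$ is an $\ell$-group, $G$ is supersolvable.

The eigenvalues of $a$ are distinct, so every nonzero $a$-invariant subspace of $V$ contains some $e_i$. If it is also $b$-invariant, it contains every $e_i$.
\end{proof}

\subsection{Auxiliary results}

Define a bijection
\[
\theta:E\to K,\qquad \alpha^i\beta^j\gamma^k\mapsto a^ib^jc^k,
\]
and let $B=\la\alpha^\ell\ra\times\la\beta\ra\times\la\gamma\ra$. This is the abelian subgroup of index $\ell$ in $E$ given by the condition $\ell\mid i$.

\begin{Lemma}\label{theta}
The following hold.
\begin{enumerate}
\item Two elements of $E$ commute if and only if their images under $\theta$ commute.
\item The restriction of $\theta$ to $B$ is an isomorphism onto a subgroup of $K$, and each $x\in B$ acts on $V$ in the same way as $\theta(x)$.
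\item If $x\in E\setminus B$, then $x$ and $\theta(x)$ both have order $m$, and the $\ell$-th power of each acts on $V$ as a scalar different from $1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Elements with exponents $(i,j,k)$ and $(i',j',k')$ commute, in either group, if and only if $ij'\equiv i'j\pmod\ell$. This gives (1). Claim (2) holds because $\theta(B)=\la a^\ell\ra\times\la b\ra\times\la c\ra$ and $a^\ell=\zeta^\ell$.

For (3), let $x=\alpha^i\beta^j\gamma^k$ with $\ell\nmid i$, and put $t=-ij\binom\ell2$. Then
\[
x^\ell=\alpha^{i\ell}\gamma^t,\qquad \theta(x)^\ell=\zeta^{i\ell}\omega^t,
\]
and $x^\ell$ acts as $\zeta^{i\ell}$. If $\ell$ is odd, then $\ell\mid t$, and both powers and both scalars have order $\ell$. If $\ell=2$, then $\alpha^{2i}$ and $\zeta^{2i}$ have order four while $\gamma$ and $\omega$ have order two. So both powers and both scalars have order four. In either case the order is $m/\ell$, and (3) follows.
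\end{proof}

By Lemma~\ref{theta}(3), an element $x$ of $E\setminus B$ fixes no nonzero vector of $V$, so $1-x$ is invertible on $V$. This has two consequences.
\begin{itemize}
\item[(A)] Every element of the coset $Vx$ equals $uxu^{-1}$ for a unique $u\in V$.
\item[(B)] $C_G(x)=C_E(x)$.
\end{itemize}
For (B), note that $vy$, with $v\in V$ and $y\in E$, commutes with $x$ if and only if $y$ commutes with $x$ and $x$ fixes $v$. The analogues of (A) and (B) hold in $H$ for the elements of $K\setminus\theta(B)$.

\subsection{Proof of Theorem~\ref{main}}

By Lemma~\ref{structure}, it remains to verify (1)--(3).

\begin{proof}[Proof of Theorem~\ref{main}(1) and (2)]
Define $\varphi:G\to H$ by
\begin{align*}
\varphi(vx)&=v\,\theta(x) &&\text{for } v\in V,\ x\in B,\\
\varphi(uxu^{-1})&=u\,\theta(x)\,u^{-1} &&\text{for } u\in V,\ x\in E\setminus B.
\end{align*}
By (A), this is a well-defined bijection. By Lemma~\ref{theta}(2), it restricts to a group isomorphism $VB\to V\theta(B)$ that is the identity on $V$. It follows that
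\begin{equation}\label{equiv}
\varphi(uyu^{-1})=u\,\theta(y)\,u^{-1}\qquad\text{for all } u\in V \text{ and all } y\in E.
\end{equation}

Two elements of $VB$ commute if and only if their images do, since $\varphi$ is a group isomorphism there. Every other pair involves an element $g=uxu^{-1}$ with $x\in E\setminus B$. For such $g$, we get from (B), \eqref{equiv} and Lemma~\ref{theta}(1) that
\[
\varphi(C_G(g))=\varphi\big(uC_E(x)u^{-1}\big)=u\,C_K(\theta(x))\,u^{-1}=C_H(\varphi(g)).
\]
So $\varphi$ is an isomorphism of commuting graphs. It preserves orders on $VB$, and outside $VB$ the elements $g$ and $\varphi(g)$ both have order $m$. This proves (1), and (2) follows from Lemma~\ref{between}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
The groups $E$ and $K$ have the same order. Each has an abelian normal subgroup of index $\ell$, so its character degrees lie in $\{1,\ell\}$. Their derived subgroups $\la\gamma\ra$ and $\la\omega\ra$ both have order $\ell$, so they have equally many linear characters. Hence $E$ and $K$ have the same multiset of degrees. This accounts for the characters of $G$ and $H$ that are trivial on $V$.

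Let $\lambda$ be a nontrivial linear character of $V$, and let $S_\lambda$ be its stabilizer in $E$. No scalar other than $1$ fixes $\lambda$. So Lemma~\ref{theta}(2),(3) shows that $S_\lambda\le B$ and that the stabilizer of $\lambda$ in $K$ is $\theta(S_\lambda)$. These stabilizers are abelian. By Clifford theory for a split extension of an abelian group, the orbit of $\lambda$ gives rise to exactly $|S_\lambda|$ irreducible characters, all of degree $[E:S_\lambda]$. Hence, in both $G$ and $H$, the number of irreducible characters of degree $d$ that are nontrivial on $V$ equals
\[
\frac1d\sum_{\lambda\ne1,\ [E:S_\lambda]=d}|S_\lambda|.\qedhere
\]
\end{proof}

\subsection{Final comments on the proof of Theorem~\ref{main}}

For $\ell=2$ and $p=17$ the groups have order $9248$. The common class sizes are as follows.
\[
\begin{array}{c|ccccccc}
\text{class size}&1&8&16&34&136&289&578\\\hline
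\text{number of classes}&2&8&32&2&8&6&10
\end{array}
\]

The group $G$ is metabelian, as $G'\le V\times\la\gamma\ra$. Isomorphisms of commuting graphs are compatible with direct products, so we may multiply $G$ and $H$ by the two groups of Example~\ref{flat}. Thus a metabelian supersolvable group can share its commuting graph with a non-supersolvable group of arbitrarily large derived length.

\section{Recognizing group classes through their commuting graphs}\label{sec4}

Throughout this section, $\varphi:\Gamma(G)\to\Gamma(H)$ is a tidy isomorphism.

\subsection{Auxiliary results}

We use two standard facts on coprime action (see \cite[\S8.2]{KS}). Let a solvable group $A$ act on a group $N$ of coprime order.
\begin{itemize}
\item[(C1)] If $M$ is an $A$-invariant normal subgroup of $N$, then $C_{N/M}(A)=C_N(A)M/M$.
\item[(C2)] If $A$ centralizes every factor of an $A$-invariant normal series of $N$, then $A$ centralizes $N$.
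\end{itemize}

Call subgroups $X\le G$ and $Y\le H$ \emph{matched} if, for every prime $p$, the map $\varphi$ takes the $p$-elements of $X$ onto the $p$-elements of $Y$. We do not require that $\varphi(X)=Y$. Intersections of matched subgroups are matched, and $C_G(x)$ is matched with $C_H(\varphi(x))$.

\begin{Lemma}\label{matched}
Matched subgroups have the same order.
\end{Lemma}

\begin{proof}
Decomposing elements into their primary parts identifies $X$ with the set of tuples $(x_p)_p$ in which $x_p$ is a $p$-element of $X$ and the $x_p$ commute pairwise. Applying $\varphi$ to each entry gives a bijection onto the corresponding set for $Y$.
\end{proof}

The next lemma recovers information on the orders of automorphisms from fixed points alone.

\begin{Lemma}\label{exponent}
Let $P$ and $\widetilde P=\varphi(P)$ be normal $p$-subgroups of $G$ and $H$, respectively. Let $A$ be a maximal abelian $p'$-subgroup of $G$. Then $\widetilde A=\varphi(A)$ is a maximal abelian $p'$-subgroup of $H$, and $A/C_A(P)$ and $\widetilde A/C_{\widetilde A}(\widetilde P)$ have the same exponent.
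\end{Lemma}

\begin{proof}
The maximal abelian $p'$-subgroups are the maximal sets of pairwise commuting $p'$-elements. This gives the first claim.

Choose an $A$-invariant normal series of $P$ whose factors $W_1,\dots,W_s$ are irreducible $\FF_pA$-modules, and put $L_i=C_A(W_i)$. Each $A/L_i$ is cyclic, and $C_A(P)=\bigcap_iL_i$ by (C2). So the exponent of $A/C_A(P)$ is the least common multiple of the indices $[A:L_i]$.

Call a subgroup of $A$ \emph{closed} if it has the form $C_A(X)$ for some $X\subseteq P$. Each $L_i$ is closed. Indeed, $C_P(L_i)$ covers $W_i$ by (C1), and hence $L_i=C_A(C_P(L_i))$. For a closed subgroup $L$, let
\[
w(L)=\prod_{i:\,L_i=L}|W_i| .
\]
Since $A$ is abelian, $C_{W_i}(L)$ is a submodule of $W_i$. It equals $W_i$ if $L\le L_i$, and it is trivial otherwise. By (C1) we obtain
\[
|C_P(L)|=\prod_{\substack{M\text{ closed}\\ M\ge L}}w(M).
\]
By downward induction, the function $w$ is determined by the poset of closed subgroups and the numbers $|C_P(L)|$.

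Now $\varphi$ induces an isomorphism between the posets of closed subgroups of $A$ and of $\widetilde A$. This isomorphism preserves $[A:L]$ and $|C_P(L)|$, and therefore also $w(L)$. The exponent in question is the least common multiple of the $[A:L]$ with $w(L)>1$, so it is the same on both sides.
\end{proof}

\subsection{Proof of Theorem~\ref{hall}}

Part (1) follows from Lemma~\ref{tidy}. For (2) we use Frobenius' conjecture, proved by Iiyori and Yamaki \cite{IY}: \emph{if $n$ divides $|H|$ and the equation $x^n=1$ has exactly $n$ solutions in $H$, then these solutions form a normal subgroup.}

\begin{proof}[Proof of Theorem~\ref{hall}(2)]
A normal Hall $\pi$-subgroup of $G$ consists of all the $\pi$-elements of $G$. By (1), the group $H$ has exactly $n=|G|_\pi=|H|_\pi$ elements that are $\pi$-elements. These are the solutions of $x^n=1$, so they form a normal Hall $\pi$-subgroup.
\end{proof}

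Corollary~\ref{pnil} now follows from Lemma~\ref{between}. For later use we prove (3) in a stronger form.

\begin{Lemma}\label{fitting}
If $G$ has a Sylow tower, then $H$ has a Sylow tower of the same type, and $F_j(G)$ and $F_j(H)$ are matched for all $j$.
\end{Lemma}

\begin{proof}
Let the type be $(p_1,\dots,p_k)$ and put $\pi_i=\{p_1,\dots,p_i\}$. Let $N_i$ be the normal Hall $\pi_i$-subgroup of $G$, with $N_0=1$. Then $\varphi(N_i)$ is the set of all $\pi_i$-elements of $H$.

We show by induction on $i$ that $\varphi(N_i)$ is a normal subgroup of $H$. If $M=\varphi(N_{i-1})$ is one, then $\varphi(N_i)$ is the preimage of the set of $p_i$-elements of $H/M$. So $H/M$ has exactly $|N_i|/|N_{i-1}|=|H|_{p_i}$ such elements. They therefore form a normal Sylow subgroup, which completes the induction. Thus $H$ has a Sylow tower of the same type, and $N_i$ is matched with $\varphi(N_i)$.

We now use induction on $j$, the case $j=0$ being trivial. Write $F=F_j(G)$ and use bars for images in $G/F$. Let $x$ be a $p_i$-element of $G$ and put $N=N_{i-1}$. Then $x\in F_{j+1}(G)$ if and only if $\bar x\in O_{p_i}(\overline G)$.

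We claim that this holds if and only if $\bar x$ centralizes $\overline N$. Certainly $O_{p_i}(\overline G)$ centralizes the normal $p_i'$-subgroup $\overline N$. Conversely, the centralizer of $\overline N$ in $\overline{N_i}$ is normal in $\overline G$, and $Z(\overline N)$ is a central Hall $p_i'$-subgroup of it. So its Sylow $p_i$-subgroup is a direct factor and is normal in $\overline G$. As $\bar x\in\overline{N_i}$, the claim follows.

Applying (C1) to the action of $\la x\ra$ on $N$, we conclude that
\[
x\in F_{j+1}(G)\iff \frac{|N\cap C_G(x)|}{|N\cap F\cap C_G(x)|}=\frac{|N|}{|N\cap F|}.
\]
The same criterion holds for $\varphi(x)$ in $H$. By the inductive hypothesis, each of the four subgroups on the right is matched with its counterpart in $H$. Lemma~\ref{matched} now shows that $x\in F_{j+1}(G)$ if and only if $\varphi(x)\in F_{j+1}(H)$.
\end{proof}

Theorem~\ref{hall}(3) follows from Lemmas~\ref{fitting} and~\ref{matched}.

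\subsection{Proof of Theorem~\ref{super}}

\begin{proof}[Proof of Theorem~\ref{super}(1)]
A supersolvable group has a Sylow tower and a nilpotent derived subgroup. So $F_2(G)=G$, and Theorem~\ref{hall}(3) gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{super}(2)]
By Lemma~\ref{fitting}, we have $\varphi(O_p(G))=O_p(H)$. The chief factors of $G$ inside $O_p(G)$ have order $p$. Hence, by (C2), the $(p-1)$-th power of every $p'$-element of $G$ centralizes $O_p(G)$.

Let $x$ be a $p'$-element of $H$, and let $A$ be a maximal abelian $p'$-subgroup of $G$ containing $\varphi^{-1}(x)$. The exponent of $A/C_A(O_p(G))$ divides $p-1$. As $x\in\varphi(A)$, Lemma~\ref{exponent} shows that $x^{p-1}$ centralizes $O_p(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{super}(3)]
If $H$ is supersolvable, then $H'$ is nilpotent. Conversely, assume that $H'$ is nilpotent. Then $H/F(H)$ is abelian, and the chief factors above $F(H)$ have prime order.

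Let $W$ be a chief factor of $H$ inside $O_p(H)$. Since $F(H)$ centralizes $W$, the group $H/C_H(W)$ is abelian. It acts faithfully and irreducibly on $W$, so it is a $p'$-group. By (2), its exponent divides $p-1$. Such a group is diagonalizable over $\FF_p$, and so $|W|=p$. Thus $H$ is supersolvable.

Finally, a group $X$ has abelian Sylow $p$-subgroups if and only if it contains $|X|_p$ pairwise commuting $p$-elements. So if the Sylow subgroups of $G$ are abelian, then those of $H$ are too. The nilpotent group $H/F(H)$ is then abelian, and $H'$ is nilpotent.
\end{proof}

\subsection{Final comments}

The Classification enters only through \cite{IY}, and so only in Theorem~\ref{hall}(2) and Corollary~\ref{pnil}. In the groups $H$ of Section~\ref{sec3} we have $H/F(H)\cong\la a,b\ra$, which is nilpotent and non-abelian. So neither the condition on $H'$ nor the hypothesis on Sylow subgroups in Theorem~\ref{super}(3) can be dropped.

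\section{Questions and Problems}\label{sec5}

The second question of \cite{HSW} remains open.

\begin{Question}
Can a solvable and a non-solvable group have the same multiset of class sizes?
\end{Question}

By Theorem~\ref{hall}, a pair in which the solvable group has a Sylow tower cannot come from an isomorphism of commuting graphs. So the method of Section~\ref{sec3} would have to be changed substantially. We do not know the answer to the following intermediate question either.

\begin{Question}
Does the multiset of class sizes determine whether a group has a Sylow tower?
\end{Question}

Our last question is the case of groups of equal order in a problem on non-commuting graphs, a subject studied in \cite{AAM}. A positive answer would strengthen the solvability theorem of \cite{HSW}.

\begin{Question}
If $G$ is solvable and $\Gamma(G)\cong\Gamma(H)$, must $H$ be solvable?
\end{Question}

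\end{document}
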